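\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\p{\partial}
\def\n{\nabla}
\def\nn{\nabla_*}
\def\Dh{\Delta_*}
\def\N{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\def\cV{\mathcal{V}}
\def\ve{\varepsilon}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{definition}{\bf Definition}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{Global solutions of small energy and the sharp regularity threshold for primitive equations with free boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small \textbf{Abstract}: We study the three-dimensional viscous primitive equations between a flat no-slip bottom and a free surface, over $\T^2$ or $\R^2$. Li and Liang constructed global solutions for compatible data that are small in $H^4\times H^{9/2}$. We construct a unique global strong solution when the velocity is bounded in $H^1$, the surface in $B^2_{2,1}$ and its time derivative in $B^0_{2,1}$, and only the physical energy is small in terms of these bounds. The slope and the velocity may be large. The regularity is optimal: for a flat initial surface and suitable arbitrarily small $H^1$ velocities, no finite energy weak solution has a Lipschitz surface on any time interval. The solutions converge exponentially over $\T^2$. Over $\R^2$ we identify the asymptotic profile and characterize the data with decay rate $t^{-\gamma/2}$ for $0<\gamma\le2$.

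\textbf{AMS Subject Classification}: 35Q35, 35R35, 35A01, 35B40, 35Q86
\end{quote}

\section{Introduction}

The primitive equations describe a thin layer of fluid whose vertical momentum balance is hydrostatic. Their mathematical theory was begun by Lions, Temam and Wang \cite{LTW}. In a fixed layer, strong solutions are global for all $H^1$ data. This is due to Cao and Titi \cite{CT}, and to Kukavica and Ziane \cite{KZ} for a no-slip bottom. Data in critical Besov spaces are treated in \cite{GGHHK}.

Much less is known when the upper boundary moves with the fluid. Local solutions were constructed in \cite{IKZ} for analytic inviscid flows and in \cite{HT,Honda} for viscous ocean models. The work closest to ours is that of Li and Liang \cite{LL}. They proved global existence for data that are small in $H^4\times H^{9/2}$ and satisfy compatibility conditions on time derivatives. They obtained exponential decay over $\T^2$. Over $\R^2$ they obtained the rate $t^{-\gamma/2}$, $0<\gamma<1$, when both the velocity and the surface have a horizontal derivative of order $-\gamma$ in $L^2$. We know of no later improvement of these theorems. Compressible models with a vacuum boundary are studied in \cite{LTX,Zo}. For the free surface Navier--Stokes equations near equilibrium, see \cite{Beale,GT,Wu,Gui,Wang}.

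In this paper we lower the regularity in \cite{LL} to the exact threshold, and we require smallness of the physical energy only.

\subsection{The free boundary value problem}

Let $\Gamma=\T^2$ or $\R^2$, and fix $b,g>0$ and $f\ge0$. The fluid occupies
$$\Omega_t=\{(x',x_3)\,|\,x'\in\Gamma,\ -b<x_3<\zeta(t,x')\},$$
with top $\Gamma_t$ and bottom $\Sigma_b$. Write $\nn=(\p_1,\p_2)$, $\Dh=\nn\cdot\nn$, $v^\perp=(-v^2,v^1)$ and $\vec n=(-\nn\zeta,1)$. Once the hydrostatic pressure is eliminated, the problem of \cite{LL} for the horizontal velocity $v$, the vertical velocity $w$ and the surface $\zeta$ is
\begin{equation}\label{PE}
\left\{\begin{aligned}
&\p_tv+v\cdot\nn v+w\p_3v-\Delta v+g\nn\zeta+fv^\perp=0,\quad \nn\cdot v+\p_3w=0&&\text{in }\Omega_t,\\
&\vec n\cdot\n v=0,\quad \p_t\zeta+v\cdot\nn\zeta=w&&\text{on }\Gamma_t,\\
&v=0,\quad w=0&&\text{on }\Sigma_b,\\
&(v,\zeta)|_{t=0}=(v_0,\zeta_0).
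\end{aligned}\right.
\end{equation}
Thus
\begin{equation}\label{kin}
w=-\int_{-b}^{x_3}\nn\cdot v,\qquad \p_t\zeta=-\nn\cdot\int_{-b}^{\zeta}v\,dx_3,
\end{equation}
and the initial value of $\p_t\zeta$ is $\zeta_1:=-\nn\cdot\int_{-b}^{\zeta_0}v_0\,dx_3$. The energy identity is
\begin{equation}\label{energy}
\frac{d}{dt}E^2+2\|\n v\|_{L^2(\Omega_t)}^2=0,\qquad E^2(t):=\|v\|^2_{L^2(\Omega_t)}+g\|\zeta\|^2_{L^2(\Gamma)}.
\end{equation}

We abbreviate the Besov space $B^s_{2,1}(\Gamma)$ to $B^s$. Recall that $H^s\subset B^2\subset W^{1,\infty}$ for $s>2$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{PE} with $\zeta\in C([0,T];B^2)$, $\inf(b+\zeta)>0$ and
$$\sup_{t\le T}\|v\|_{H^1(\Omega_t)}+\int_0^T\big(\|v\|_{H^2(\Omega_t)}^2+\|\p_tv\|_{L^2(\Omega_t)}^2\big)dt<\infty .$$

\subsection{Main results}

\begin{theorem}[Global existence]\label{th1}
Let $\Gamma=\T^2$ or $\R^2$. For every $M>0$ there are $\ve_0,K>0$ with the following property. If $\zeta_0>-b$, $v_0=0$ on $\Sigma_b$ and
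\begin{equation}\label{data}
\|v_0\|_{H^1(\Omega_0)}+|\zeta_0|_{B^2}+|\zeta_1|_{B^0}\le M,\qquad E(0)\le\ve_0,
\end{equation}
then \eqref{PE} has a global strong solution. It is unique among strong solutions on every interval $[0,T]$, and
\begin{gather}
\sup_{t\ge0}\big(\|v\|_{H^1(\Omega_t)}+|\zeta|_{B^2}+|\p_t\zeta|_{B^0}\big)\le K,\label{sup}\\
\int_0^\infty\big(\|v\|^2_{H^2(\Omega_t)}+\|\p_tv\|^2_{L^2(\Omega_t)}+|\nn\zeta|_{B^1}^2\big)dt\le K.\label{int}
\end{gather}
\end{theorem}

\begin{remark}
\rm A bound for $(v_0,\zeta_0)$ in $B^1_{2,1}(\Omega_0)\times B^2$ implies a bound for $\zeta_1$ in $B^0$ (Lemma \ref{flat}). So the theorem covers $H^{s-1}\times H^s$ for all $s>2$, with no compatibility condition at the free surface.

Hypothesis \eqref{data} does not force the slope or the velocity to be small. For arbitrary smooth compactly supported $\phi$ and $a$, and $\chi\in C_c^\infty(-b,0)$, the data
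$$\zeta_0=\lambda\phi(x'/\lambda),\qquad v_0=\chi(x_3)a(x'/\lambda)$$
satisfy \eqref{data} when $\lambda$ is small. For the compressible Navier--Stokes equations, theorems with small energy and large oscillations are due to Hoff \cite{Hoff} and Huang, Li and Xin \cite{HLX}.
\end{remark}

The large time behavior over $\R^2$ involves the Ekman profile $\psi=\psi_1+i\psi_2$, the entire function solving
\begin{equation}\label{ekman}
-\psi''+if\psi=1,\qquad\psi(-b)=\psi'(0)=0 .
\end{equation}
We let it act on vectors as the real matrix $\psi v:=\psi_1v+\psi_2v^\perp$. Set
$$\kappa:=g\int_{-b}^0\psi_1=g\int_{-b}^0|\psi'|^2>0,\qquad
\zeta^\sharp:=\zeta_0-\nn\cdot\int_{-b}^{\zeta_0}\psi(x_3)v_0\,dx_3 .$$
For $f=0$ one has $\kappa=gb^3/3$.

\begin{theorem}[Large time behavior]\label{th2}
For $\ve_0=\ve_0(M)$ small enough, the solution of Theorem \ref{th1} has the following properties.

{\rm(1)} If $\Gamma=\T^2$ and $\bar\zeta$ is the mean of $\zeta_0$, then
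$\|v\|_{H^1(\Omega_t)}+|\zeta-\bar\zeta|_{B^2}\le Ke^{-\alpha t}$
for some $\alpha=\alpha(M)>0$.

{\rm(2)} Let $\Gamma=\R^2$ and $0\le\gamma\le2$. The following statements, as $t\to\infty$, are equivalent:
\begin{itemize}
\item[{\rm(a)}] $\|e^{\kappa t\Dh}\zeta^\sharp\|_{L^2}=O(t^{-\gamma/2})$;
\item[{\rm(b)}] $\|\zeta(t)\|_{L^2}=O(t^{-\gamma/2})$;
\item[{\rm(c)}] $\|v\|_{H^1(\Omega_t)}+|\nn\zeta(t)|_{B^1}=O(t^{-(1+\gamma)/2})$.
\end{itemize}
They always hold for $\gamma=0$, and they imply
\begin{equation}\label{profile}
\|\zeta(t)-e^{\kappa t\Dh}\zeta^\sharp\|_{L^2}=O\big(t^{-(1+\gamma)/2}\log t+t^{-1}\big).
\end{equation}
For every $\gamma>2$, the equivalence of {\rm(a)} and {\rm(b)} fails for some data.
\end{theorem}

\begin{remark}
\rm The difference $\zeta^\sharp-\zeta_0$ is the divergence of an $L^2$ field, so its heat flow is $o(t^{-1/2})$ in $L^2$. Hence for $0<\gamma\le1$ condition (a) says exactly that $\zeta_0\in\dot B^{-\gamma}_{2,\infty}$. In contrast with \cite{LL}, no low frequency condition on $v_0$ and no condition on the mean of $\zeta_0$ is needed, and the velocity gains a factor $t^{-1/2}$. If $\zeta_0\in L^1$, then \eqref{profile} with $\gamma=1$ gives
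$$\Big\|\zeta(t)-\frac{\int\zeta_0}{4\pi\kappa t}\,e^{-|x'|^2/4\kappa t}\Big\|_{L^2}=o(t^{-1/2}).$$
Part (2) is modelled on the results of Wiegner \cite{Wi} and Brandolese \cite{Br} for the Navier--Stokes equations.
\end{remark}

The last theorem shows that the condition on $\zeta_1$ cannot be dropped. The weak solutions in it are defined in Section \ref{sec5}, and they include all strong solutions.

\begin{theorem}[Sharpness]\label{th3}
Let $\Gamma=\T^2$ or $\R^2$ and $\Omega=\Gamma\times(-b,0)$. There is a field $v_*$ that vanishes near $\p\Omega$, belongs to $B^1_{2,r}(\Omega)$ for all $r>1$, and has the following property. For no $c\ne0$ and no $T>0$ does \eqref{PE} with data $(v_0,\zeta_0)=(cv_*,0)$ have a finite energy weak solution with $\zeta\in L^\infty(0,T;W^{1,\infty})$.
\end{theorem}

Consequently, all small data in $B^{s-1}_{2,r}\times B^s_{2,r}$ with the no-slip condition generate solutions with a Lipschitz surface if and only if $s>2$ or $(s,r)=(2,1)$. In the Sobolev scale $H^{s-1}\times H^s$, the condition is exactly $s>2$. We do not treat data of large energy or the propagation of higher regularity.

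\medskip
\noindent\textbf{Difficulty and Observation.}
\emph{Small energy makes all subcritical norms small, but three critical quantities remain large. The first is the slope, which prevents us from treating the viscous operator as a perturbation of the Laplacian. We prove an endpoint elliptic estimate whose constant depends only on $|\zeta|_{B^2}$, by a Gronwall argument in the frequency. The second is the vertical velocity. It is determined by vertical integrals of $v$, and these solve the horizontal heat equation up to small errors. The third is the highest norm of the surface. As in \cite{LL}, and following \cite{CT}, we integrate the momentum equation vertically and obtain a strongly damped wave equation. We split it into a heat equation for $\p_t\zeta$ and a damped transport equation for $\p_t\zeta-\Dh\zeta$. The damping brings the critical norms back below their initial bounds after one unit of time, so the argument can be repeated.}

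\medskip
The unknown $\p_t\zeta-\Dh\zeta$ is an analogue of the effective flux and effective velocity of compressible flow \cite{Hoff,BD,Ha}. The use of Besov spaces with summation index one follows Danchin \cite{Da}.

Section \ref{sec2} contains the a-priori estimates and the construction of the solution, and Section \ref{sec3} proves uniqueness. Theorem \ref{th2} and the bound \eqref{int} are proved in Section \ref{sec4}, and Theorem \ref{th3} in Section \ref{sec5}. The appendix contains the local theory of the approximate problem and some standard inequalities.

\medskip
\noindent\textbf{Notations.} The vertical variable in $\Omega=\Gamma\times(-b,0)$ is $z$, and $\p_3=\p_z$ there. The norms of $H^s(\Omega)$, $H^s(\Gamma)$ and $L^p(-b,0;L^q(\Gamma))$ are $\|\cdot\|_s$, $|\cdot|_s$ and $\|\cdot\|_{p,q}$. For a function on $\Omega$, $|\cdot|_s$ and $|\cdot|_{B^s}$ are norms of horizontal slices. A repeated index $l$ is summed over $1,2$, and a dot denotes $\p_t$.

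All Fourier multipliers act in $x'$. We put $\Lambda=(1-\Dh)^{1/2}$, and $\Pi_r$ is the projection onto $|\xi|\le r$. Fix a smooth, radial, nonincreasing $\chi_0$ with $\chi_0=1$ for $|\xi|\le1$ and $\chi_0=0$ for $|\xi|\ge2$. Let $S_j$ have symbol $\chi_0(2^{-j}\xi)$, and let $T_j=I-S_j$, $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. Then
$$|\phi|_{B^s}=\sum_{j\ge0}2^{js}|\Delta_j\phi|_0,\qquad \|\phi\|_{\cB^s}:=\sum_{j\ge0}2^{js}\|\Delta_j\phi\|_0 .$$
All constants may depend on $b,g,f,\Gamma$. Lemmas \ref{tools} and \ref{flat} are used throughout.

\section{A-priori estimates}\label{sec2}

We flatten the domain by a smoothing map with a small parameter $\mu\in(0,1]$, as in \cite{ABZ,Wu}:
\begin{equation}\label{theta}
\Psi(x',z)=(x',z+\theta),\qquad\theta=(1+z/b)e^{\mu z\Lambda}\zeta,\qquad J=1+\p_3\theta .
\end{equation}
In Sections \ref{sec2}--\ref{sec4} we write $v$ for $v\circ\Psi$. Put
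$$y=Jv,\quad W=\int_{-b}^zy,\quad m=W|_{z=0},\quad u=v|_{z=0},\quad
P=\begin{pmatrix}JI_2&-\nn\theta\\-\nn\theta^T&(1+|\nn\theta|^2)/J\end{pmatrix}.$$
By the chain rule, \eqref{PE} is the case $\Pi=I$ of
\begin{equation}\label{S}
\left\{\begin{aligned}
&J\p_tv+U\cdot\n v-\n\cdot(P\n v)+\cF=0\quad\text{in }\Omega,\qquad \p_t\zeta=-\Pi\nn\cdot m,\\
&U=(\Pi y,\,-\p_t\theta-\Pi\nn\cdot W),\qquad\cF=J(g\nn\zeta+fv^\perp),\\
&(P\n v)_3|_{z=0}=0,\qquad v|_{z=-b}=0 .
\end{aligned}\right.
\end{equation}
Our approximate problem, a Leray-type regularization, is \eqref{S} with $\Pi=\Pi_n$ and $\zeta=\Pi_n\zeta$. In both cases $\p_tJ+\n\cdot U=0$, and $U_3=0$ on $\p\Omega$. Testing with $v$ therefore gives
\begin{equation}\label{en}
\frac12\frac d{dt}\int_\Omega J|v|^2+\int_\Omega P\n v:\n v=-g\int_\Gamma m\cdot\nn\zeta=-\frac g2\frac d{dt}|\zeta|_0^2 ,
\end{equation}
so \eqref{energy} also holds for the approximate problem. We shall use the conservative form
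\begin{equation}\label{cons}
\p_ty=\n\cdot\cT-\cF,\qquad\cT=P\n v-U\otimes v,\qquad\cT_3|_{z=0}=0,
\end{equation}
and, for $l=1,2$, the identities
\begin{equation}\label{piola}
(P\n v)_l=\p_ly-\p_3(v\,\p_l\theta),\qquad\p_lW=\int_{-b}^z(P\n v)_l+v\,\p_l\theta .
\end{equation}

Define
$$\eta=\p_t\zeta,\qquad q=\eta-\Dh\zeta,$$
$$\ell=\|v\|_0+|\nn\zeta|_{-1},\qquad\N=\|v\|_1+|\nn\zeta|_{-1}+|q|_{B^0}+|\eta|_{B^0},$$
$$V=\|\n v\|_{\cB^{3/2}}+\|P\n v\|_{\cB^{3/2}}+\|\n v\|_{L^\infty}+\sup_z\big(|v|_{B^2}+|(P\n v)_3|_{B^1}\big).$$
Given $Z\ge1$, we fix $\mu=\mu(Z)$ with $C\mu Z\le1/8$ in \eqref{J}. We consider a solution of the approximate problem, in the class of Proposition \ref{loc}, on an interval $[0,T]$ with $T\le1$. We assume that on this interval
\begin{equation}\label{H}
J\ge\tfrac12,\qquad|\zeta|_{B^2}\le Z,\qquad\N\le A,\qquad\int_0^T\|v\|_2^2\,dt\le A^2,\qquad E\le\ve\le1 .
\end{equation}
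Constants $C_Z,c_Z$ depend on $Z$, and constants $K$ depend on $Z$ and $A$. None of them depends on $n$, $T$ or $\ve$. Set
$$L=\sup_{[0,T]}\ell,\qquad N=\sup_{[0,T]}\N,\qquad\cR=L^{1/8}N^{7/8}+\ve^{1/2}N .$$
Then
\begin{equation}\label{LN}
L\le\min(N,C\ve),\qquad|\nn\zeta|_{B^1}\le C\N,\qquad|\nn\zeta|_{B^0}\le C(LN)^{1/2}.
\end{equation}

\begin{theorem}\label{apriori}
Under \eqref{H}, for $0\le t\le T$,
\begin{gather}
|q(t)|_{B^0}+|\eta(t)|_{B^0}\le|q(0)|_{B^0}+|\eta(0)|_{B^0}+K\cR,\qquad\|v(t)\|_1\le K(\|v(0)\|_1+\cR),\label{A1}\\
\int_0^T\Big(\|\dot v\|_0^2+\|v\|_2^2+t^{1/2}\big(V^2+\|\dot v\|_{L^3}^2\big)\Big)dt\le KN^2.\label{A2}
\end{gather}
If $T=1$, then
\begin{equation}\label{A3}
\N(1)\le e^{-gb}|q(0)|_{B^0}+K\cR,\qquad\|v(1)\|_1\le K\cR .
\end{equation}
If $\ve$ is small enough in terms of $Z$ and $A$, then
\begin{equation}\label{A4}
\sup_{[0,T]}\|v\|_1^2+\int_0^T\|v\|_2^2\,dt\le\exp\big(C_Z(1+\|v(0)\|_1^4)\big).
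\end{equation}
\end{theorem}

It is essential that the right side of \eqref{A4} does not involve $A$. Before proving the theorem, we use it to construct the solution.

\begin{proof}[\textbf{Proof of existence and of \eqref{sup} in Theorem \ref{th1}}]
Assume $M\ge1$. Choose $C_1\ge1$ so large that always
$$|q|_{B^0}+|\eta|_{B^0}\le C_1(|\zeta|_{B^2}+|\eta|_{B^0}),\qquad|\zeta|_{B^2}\le C_1(|\zeta|_0+|q|_{B^0}+|\eta|_{B^0}).$$
Put $M_1=C_1M$, $Z=2C_1(M_1+2)$ and $\ve=2\ve_0$. If $|\zeta|_{B^2}\le Z$ and $g|\zeta|_0^2\le\ve^2$, then $|\zeta|_{L^\infty}\le C(\ve Z)^{1/2}$. For small $\ve$, \eqref{J} then gives $|J-1|\le1/4$.

We start the approximate problem from $\zeta(0)=\Pi_n\zeta_0$ and $y(0)=J_0\,v_0\circ\Psi_0$, where $J_0$ and $\Psi_0$ are formed from $\zeta_0$. Then $\eta(0)=\Pi_n\zeta_1$, and at $t=0$
\begin{equation}\label{ind}
|q|_{B^0}+|\eta|_{B^0}\le M_1,\qquad\|v\|_1\le M_2,\qquad E\le\ve,
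\end{equation}
with $M_2=M_2(M)\ge1$. Take $A=2\big(M_1+2+\exp(C_Z(1+M_2^4))\big)$, with the constant of \eqref{A4}. Then take $\ve$ so small that \eqref{A4} applies, $|\zeta|_0\le1$ and $K\cR\le1-e^{-gb}$.

As long as $t\le1$ and \eqref{H} holds, \eqref{A1} and \eqref{A4} give \eqref{H} with $\frac34,\frac Z2,\frac A2$ in place of $\frac12,Z,A$. By continuity and Proposition \ref{loc}, the solution reaches $t=1$. By \eqref{A3} and \eqref{energy}, \eqref{ind} holds again at $t=1$. By induction the approximate solution is global, and Theorem \ref{apriori} applies on every interval $[k,k+1]$, $k\in\mathbb N$.

Now let $n\to\infty$. On bounded time intervals, $v$ is bounded in $L^2_tH^2\cap H^1_tL^2$, and $\theta$ is bounded in $L^\infty_tH^{5/2}\cap W_t^{1,\infty}L^2$. By the Aubin--Lions lemma, along a subsequence $v$ converges in $L^2_tH^1_{loc}\cap C_tL^2_{loc}$, $\zeta$ converges in $C_tL^2_{loc}$, and $\n\theta$ converges boundedly almost everywhere. Moreover $U$ converges weakly in $L^2$, and $\|(I-\Pi_n)y\|_0\le K/n$. So the limit solves \eqref{S} with $\Pi=I$.

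By lower semicontinuity the limit satisfies \eqref{sup}, and the left side of \eqref{A2}, translated to $[k,k+1]$, is at most $K$. The proof of Proposition \ref{surf} shows that $q,\eta\in C_tB^0$. Hence $\zeta\in C_tB^2$, and the limit is a strong solution.
\end{proof}

\subsection{Elliptic estimates}

\begin{lemma}\label{ell}
Let $|\zeta|_{B^2}\le Z$ and $J\ge1/2$. Let $v\in H^1(\Omega)$ be the weak solution of
$$-\n\cdot(P\n v)=F,\qquad(P\n v)_3|_{z=0}=0,\qquad v|_{z=-b}=0 .$$
Then $V\le C_Z\|F\|_{\cB^{1/2}}$ and $\|v\|_2\le C_Z\|F\|_0$.
\end{lemma}

\begin{proof}
Put $G=\n v$ and $\Phi=(\nn v,(PG)_3)$. As in \cite{AAM}, we regard the equation as a first order system:
\begin{equation}\label{first}
\p_3\Phi=\big(\nn G_3,\,-F-\p_l(PG)_l\big),\qquad G=P_1\Phi .
\end{equation}
The matrix $P_1$ is a smooth function of $\n\theta$, so \eqref{coef} applies to both $P$ and $P_1$.

Normalize $\|F\|_{\cB^{1/2}}=1$. Then $\|v\|_1\le C_Z$. Define the finite numbers
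$$a_j=2^{3j/2}\big(\|T_jG\|_0+\|T_j(PG)\|_0\big),\qquad d_j=2^{j/2}\|T_jF\|_0 .$$
We have $\sum d_j\le C$. Since the symbols of $T_j$ decrease with $j$,
\begin{equation}\label{mono}
a_k\le2^{3(k-j)/2}a_j\qquad(k\ge j).
\end{equation}
The inequality $\|\phi\|_{\infty,2}\le C(2^{k/2}\|\phi\|_0+2^{-k/2}\|\p_3\phi\|_0)$ and \eqref{first} give
\begin{equation}\label{Phi}
\|\Delta_0\Phi\|_{\infty,2}\le C_Z,\qquad2^k\|\Delta_k\Phi\|_{\infty,2}\le C(a_{k-1}+d_{k-1})\quad(k\ge1).
\end{equation}
For $k\ge j+4$ we have $S_j(P_1\Delta_k\Phi)=S_j((T_{k-3}P_1)\Delta_k\Phi)$, and $\|T_{k-3}P_1\|_{\infty,2}\le C_Z2^{-k}$. Bernstein's inequalities, \eqref{Phi} and \eqref{mono} therefore yield
\begin{equation}\label{SG}
\|S_jG\|_{L^\infty}\le C_Z\sum_{k\ge0}\min(1,2^{2(j-k)})\,2^k\|\Delta_k\Phi\|_{\infty,2}\le C_Z\Big(1+\sum_{k\le j}a_k\Big).
\end{equation}

Test the equation with $T_j^2v$. Since $T_j(PG)=PT_jG-[S_j,P]G$ and $\|T_jv\|_0\le2^{-j}\|T_jG\|_0$, ellipticity gives
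$$a_j\le C_Z\big(d_j+2^{3j/2}\|[S_j,P]G\|_0\big).$$
For $j\ge3$, the location of the spectra shows that
$$[S_j,P]G=[S_j,T_{j-3}P]S_{j-3}G+[S_j,S_jP]T_{j-3}G+[S_j,T_jP]T_{j-3}G .$$
The first term is at most $C\|T_{j-3}P\|_0\|S_{j-3}G\|_{L^\infty}$ in $L^2$. By the mean value theorem, $[S_j,S_jP]$ has norm at most $C2^{-j}\|\nn S_jP\|_{L^\infty}$ on $L^2$. By Bernstein's inequalities, $[S_j,T_jP]$ has norm at most $C2^j\|T_jP\|_{\infty,2}$. With \eqref{SG} we obtain
$$a_j\le C_Zd_j+C_Zc_j\Big(1+\sum_{k\le j-3}a_k\Big),$$
where
$$c_j=2^{3j/2}\|T_{j-3}P\|_0+2^{-j}\|\nn S_jP\|_{L^\infty}+2^j\|T_jP\|_{\infty,2}.$$
By \eqref{coef}, $\sum c_j\le C_Z$. The discrete Gronwall inequality gives $\sum a_j\le C_Z$. Then \eqref{Phi} gives $\sup_z|\Phi|_{B^1}\le C_Z$, and $|G|\le C_Z|\Phi|$ pointwise. This proves the first estimate.

The map $F\mapsto(G,PG)$ is thus bounded from $\cB^{1/2}$ to $\cB^{3/2}$. By the Lax--Milgram theorem it is bounded from $L^2_zH^{-1}$ to $L^2$. All four spaces are Besov spaces on $\Gamma$ with values in $L^2(-b,0)$. Real interpolation with parameters $(\frac23,2)$ shows that the map is bounded from $L^2$ to $L^2_zH^1$. By \eqref{first}, $\|\Phi\|_1\le C_Z\|F\|_0$, and so $\|G\|_1\le C_Z\|F\|_0$.
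\end{proof}

\subsection{Estimates of the velocity}

From \eqref{en} and $|m|_1\le C_Z\|v\|_1$ we get
\begin{equation}\label{L2}
\int_0^T\|v\|_1^2\,dt\le C_ZL^2 .
\end{equation}
The definitions and \eqref{piola} give
\begin{equation}\label{WU}
\sup_z\big(|W|_{k+1}+|U|_k\big)+|\eta|_k\le C_Z\|v\|_{k+1}\qquad(k=0,1).
\end{equation}
We measure the vertical velocity by $\beta:=\sup_z|W|_{3/2}$. Since $B^{3/2}_{2,1}(\Omega)$ is an algebra and $H^{1/2}(\Gamma)\subset L^4(\Gamma)$,
\begin{equation}\label{beta}
\beta^2+\|y\|_{3/2}^2\le C_Z\|v\|_1\|v\|_2,\qquad|\eta|_{1/2}+\|U\|_{\infty,4}\le C_Z(\beta+\|v\|_1).
\end{equation}
In particular $\int_0^T\beta^4\le K$. The next lemma removes the dependence on $A$ from the main part of this bound.

\begin{lemma}\label{vert}
Under \eqref{H}, $\ \|\beta\|_{L^4(0,T)}\le C_Z\|v(0)\|_1+1+KL^{1/2}$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(-b,0)$. By \eqref{cons} and \eqref{piola},
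$$(\p_t-\Dh)\int\phi y\,dz=\int\phi'\big[\p_l(v\,\p_l\theta)-\cT_3\big]dz-\int\phi\big[\p_l(U_lv)+\cF\big]dz=:F_\phi .$$
We have $\|\p_l(v\,\p_l\theta)\|_0\le C_Z\|v\|_1$. In the terms containing $U$ we put both factors in the norm $\|\cdot\|_{2,4}$ and use \eqref{beta}. This gives
$$|F_\phi|_0\le K_\phi\big(|\nn\zeta|_0+\|v\|_1+\|v\|_1\|v\|_2^{1/2}\big).$$
Hence $\int_0^T|F_\phi|_0^2\le K_\phi L$ by \eqref{LN} and \eqref{L2}.

Split $y=y^0+y^1$ with $y^0=e^{t\Dh}y(0)$. The $L^\infty_tH^1\cap L^2_tH^2$ estimate for the heat equation, together with \eqref{beta}, gives
$$\|y^0\|_{L^4_tL^2_zH^{3/2}}\le C_Z\|v(0)\|_1,\qquad\|y^1\|_{L^4_tL^2_zH^{3/2}}\le K_1,\qquad\Big\|\int\phi y^1dz\Big\|_{L^4_tH^{3/2}}\le K_\phi L^{1/2},$$
with $K_1=K_1(Z,A)$. The indicator functions of the intervals $(-b,z)$, $-b\le z\le0$, form a compact subset of $L^2(-b,0)$. Choose finitely many $\phi_k\in C_c^\infty(-b,0)$ such that each indicator is within $1/K_1$ of one of them. Then
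$$\beta\le b^{1/2}\|y^0\|_{L^2_zH^{3/2}}+K_1^{-1}\|y^1\|_{L^2_zH^{3/2}}+\sum_k\Big|\int\phi_ky^1dz\Big|_{3/2}.$$
The $\phi_k$ depend only on $Z$ and $A$, so the lemma follows.
\end{proof}

Put $X=\|\dot v\|_0^2+\|v\|_2^2$.

\begin{proposition}\label{vel}
Under \eqref{H},
\begin{equation}\label{X}
\|v(t)\|_1^2\le K\big(\|v(0)\|_1^2+LN\big),\qquad\int_0^TX\le KN^2,\qquad\sup_{[0,T]}t\|v\|_1^2+\int_0^TtX\le KLN .
\end{equation}
Moreover \eqref{A4} holds when $\ve$ is small in terms of $Z$ and $A$.
\end{proposition}

\begin{proof}
By \eqref{beta},
\begin{equation}\label{conv}
\|U\cdot\n v\|_0\le\|U\|_{\infty,4}\|\n v\|_{2,4}\le C_Z(\beta+\|v\|_1)\|v\|_1^{1/2}\|v\|_2^{1/2}.
\end{equation}
Lemma \ref{ell} and Young's inequality then give
\begin{equation}\label{H2}
\|v\|_2\le C_Z\big(\|\dot v\|_0+(1+\beta^2+\|v\|_1^2)\|v\|_1+|\nn\zeta|_0\big).
\end{equation}
Testing \eqref{S} with $\dot v$, we find
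$$\int J|\dot v|^2+\frac12\frac d{dt}\int P\n v:\n v=\frac12\int\dot P\n v:\n v-\int(U\cdot\n v+\cF)\cdot\dot v .$$
Here $\|\dot P\|_0\le C_Z|\eta|_{1/2}$ and $\|\n v\|_{L^4}^2\le C\|v\|_1^{1/2}\|v\|_2^{3/2}$. Using \eqref{beta}, \eqref{conv} and \eqref{H2}, we arrive at
\begin{equation}\label{H1}
\frac d{dt}\int P\n v:\n v+c_ZX\le C_Z\big(1+\beta^4+\|v\|_1^4\big)\|v\|_1^2+C_Z|\nn\zeta|_0^2 .
\end{equation}
The coefficient in parentheses has integral at most $K$. Apply Gronwall's inequality to \eqref{H1}, and to \eqref{H1} multiplied by $t$. With \eqref{LN} and \eqref{L2} this gives \eqref{X}.

For small $\ve$, Lemma \ref{vert} and \eqref{L2} bound the integral of the same coefficient by $C_Z(1+\|v(0)\|_1^4)$, and $|\nn\zeta|_0\le1$. This gives \eqref{A4}.
\end{proof}

\subsection{Temporal estimates}

\begin{proposition}\label{temp}
Under \eqref{H}, the bound \eqref{A2} holds, and $\int_0^TV\,dt\le KL^{1/8}N^{7/8}$.
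\end{proposition}

\begin{proof}
Put $X_1=\|\dot v\|_1^2+\|v\|_2^4$ and $Y=\int J|\dot v|^2+\beta^4$. By \eqref{beta} and \eqref{H2},
\begin{equation}\label{XY}
Y\le KX,\qquad X\le K(Y+1).
\end{equation}
Differentiate the weak form of \eqref{S} in time and test with $\dot v$:
\begin{equation}\label{dt}
\begin{aligned}
\frac12\frac d{dt}\int J|\dot v|^2+\int P\n\dot v:\n\dot v={}&-\int\dot J|\dot v|^2-\int\dot P\n v:\n\dot v\\
&-\int\big[\dot J(g\nn\zeta+fv^\perp)+gJ\nn\eta\big]\cdot\dot v-\int(\dot U\cdot\n v)\cdot\dot v .
\end{aligned}
\end{equation}
By \eqref{WU},
$$\|\dot\theta\|_{3/2}+\sup_z|\dot\theta|_1+\|\dot J\|_{\infty,2}+\|(\dot J,\dot P)\|_{L^3}\le K|\eta|_1\le K\|v\|_2 .$$
So the first three terms on the right of \eqref{dt} are bounded by
$$K\|v\|_2\big(\|\dot v\|_0+\|v\|_2+1\big)\|\dot v\|_1 .$$
For the last term we integrate by parts in $z$ to write
$$\dot W=\int_{-b}^z(J\dot v-\dot\theta\,\p_3v)+\dot\theta v .$$
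The product rule $H^{3/2}\cdot H^1\subset H^1$ on $\Gamma$ gives $\sup_z|\dot W|_1\le KX_1^{1/2}$. Also $\|\dot y\|_{\infty,2}\le KX_1^{1/2}$. Since $\dot\eta=-\Pi\nn\cdot\dot W|_{z=0}$, it follows that $\|\dot U\|_{\infty,2}\le KX_1^{1/2}$. The last term in \eqref{dt} is therefore at most
$$\|\dot U\|_{\infty,2}\|\n v\|_{2,4}\|\dot v\|_{2,4}\le KX_1^{3/4}\|v\|_2^{1/2}\|\dot v\|_0^{1/2}\le KX_1^{3/4}X^{1/2}.$$
Finally, for each $z$,
$$\Big|\frac d{dt}|W|_{3/2}^4\Big|\le4\beta^2|W|_2|\dot W|_1\le KXX_1^{1/2}.$$
So $\beta^4$ is locally absolutely continuous on $(0,T]$, and its derivative obeys the same bound.

Young's inequality, $\|v\|_2^4\le X^2$ and \eqref{XY} now give
$$Y'+c_ZX_1\le K(X^2+X)\le KX(Y+1).$$
Hence $(tY)'+c_ZtX_1\le KX\cdot tY+KX$. Since $Y$ is integrable, $\liminf_{t\to0}tY=0$. By Gronwall's inequality and \eqref{X},
\begin{equation}\label{X1}
\int_0^TtX_1\,dt\le KN^2 .
\end{equation}

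We next apply Lemma \ref{ell} with $F=-J\dot v-U\cdot\n v-\cF$. By \eqref{conv} and \eqref{beta}, $\|U\cdot\n v\|_0\le K\|v\|_2$. By \eqref{WU},
$$\|U\cdot\n v\|_{L^2_zH^{3/4}}\le C\sup_z|U|_{7/8}\,\|\n v\|_{L^2_zH^{7/8}}\le K\|v\|_2^{7/4}.$$
Interpolation gives $\|U\cdot\n v\|_{\cB^{1/2}}\le K\|v\|_2^{3/2}$. For the other terms we use $\|\phi\|_{\cB^{1/2}}\le C\|\phi\|_0^{1/2}\|\phi\|_1^{1/2}$ and \eqref{LN}. The result is
$$V+\|\dot v\|_{L^3}\le K\big(X^{1/4}X_1^{1/4}+L^{1/4}N^{3/4}\big).$$
Now \eqref{A2} follows from \eqref{X} and \eqref{X1}. By H\"older's inequality,
$$\int_0^TX^{1/4}X_1^{1/4}\le\Big(\int_0^Tt^{-3/4}\Big)^{\frac12}\Big(\int_0^TX\Big)^{\frac18}\Big(\int_0^TtX\Big)^{\frac18}\Big(\int_0^TtX_1\Big)^{\frac14}\le KL^{1/8}N^{7/8}.$$
This proves the second assertion.
\end{proof}

\subsection{Estimates of the free surface}

Let $\tau=(P\n v)_3|_{z=-b}$ be the bottom stress. Integrating \eqref{cons} in $z$ and using \eqref{piola}, we obtain
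\begin{equation}\label{m}
\p_tm-\Dh m=-\p_l(u\,\p_l\zeta)-gb\nn\zeta-H,\qquad H=g\zeta\nn\zeta+\tau+fm^\perp+\p_l\int_{-b}^0U_lv\,dz .
\end{equation}
Applying $-\Pi\nn\cdot$ gives a form of the damped wave equation of \cite{LL}:
\begin{equation}\label{eta}
\p_t\eta-\Dh\eta=gb\Dh\zeta+\Pi\nn\cdot\big[\p_l(u\,\p_l\zeta)+H\big].
\end{equation}
Its left side is $\p_tq$, and $\Dh\zeta=\eta-q$. So it can also be written as
\begin{equation}\label{q}
\p_tq+\Pi\nn\cdot(uq)+gb\,q=gb\,\eta+\Pi\nn\cdot\big[u\eta+\p_l\zeta\,\p_lu+H\big].
\end{equation}

\begin{proposition}\label{surf}
Under \eqref{H}, for $0\le t\le T$,
$$|q(t)|_{B^0}\le e^{-gbt}|q(0)|_{B^0}+K\cR,\qquad|\eta(t)-e^{t\Dh}\eta(0)|_{B^0}\le K\cR .$$
\end{proposition}

\begin{proof}
We have $\|v\|_1\le CV$. Interpolation and \eqref{piola} give
$$\sup_z|v|_{B^1}\le C\|v\|_1^{2/3}V^{1/3},\qquad\int_{-b}^0|v|_{B^2}dz+|\eta|_{B^1}\le K\|v\|_1^{1/3}V^{2/3}.$$
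Since $\int|\p_3\theta|_{B^2}dz\le CZ$, the product rule in $B^2$ shows that $y$ satisfies the same two bounds as $v$, with constant $K$. Therefore
$$\Big|\int_{-b}^0U_lv\,dz\Big|_{B^2}+|u\eta|_{B^1}\le K\|v\|_1V\le KV .$$
Also $|\zeta|_{B^1}\le C(\ve Z)^{1/2}$. Altogether,
\begin{equation}\label{src}
|H|_{B^1}+|\eta|_{B^0}+|u\eta|_{B^1}+|\p_l\zeta\,\p_lu|_{B^1}\le K(V+\ve^{1/2}N).
\end{equation}
By Proposition \ref{temp}, the right side has integral at most $K\cR$.

Apply $\Delta_j$ to \eqref{q} and pair with $\Delta_jq=\Pi\Delta_jq$. Lemma \ref{tools}, \eqref{src} and $|u|_{B^2}|q|_{B^0}\le AV$ give
\begin{equation}\label{block}
\frac d{dt}|\Delta_jq|_0+gb|\Delta_jq|_0\le h_j(t),\qquad h_j\ge0,\qquad\sum_jh_j\le K(V+\ve^{1/2}N).
\end{equation}
Integrating and summing in $j$ proves the first estimate.

Duhamel's formula for \eqref{eta} gives
$$|\eta(t)-e^{t\Dh}\eta(0)|_{B^0}\le C\int_0^t|H|_{B^1}ds+K\int_0^t(t-s)^{-1/2}\big(|\nn\zeta|_{B^0}+|u|_{B^1}\big)ds .$$
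By \eqref{L2} and \eqref{X},
$$\|u\|_{L^3_tB^1}\le C\|v\|_{L^6_tH^1}^{1/2}\|v\|_{L^2_tH^2}^{1/2}\le KL^{1/6}N^{5/6}.$$
With \eqref{LN} and \eqref{src}, this proves the second estimate.

The same computations apply when $\Pi=I$, provided $\zeta\in L^\infty_tB^2$, $\N\in L^\infty_t$, $v\in L^2_tH^2$ and $V\in L^1_t$. Then \eqref{block} gives $\sum_j\sup_t|\Delta_jq|_0<\infty$, so $q\in C_tB^0$. Duhamel's formula gives $\eta\in C_tB^0$.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

Since $(LN)^{1/2}\le\cR$, \eqref{A1} follows from Propositions \ref{vel} and \ref{surf}. The bounds \eqref{A2} and \eqref{A4} are contained in Propositions \ref{temp} and \ref{vel}. If $T=1$, then $\|v(1)\|_1\le K\cR$ by \eqref{X}. Moreover $|\nn\zeta(1)|_{-1}\le L$ and $|e^{\Dh}\eta(0)|_{B^0}\le C|m(0)|_0\le KL$. Proposition \ref{surf} now gives \eqref{A3}.\qed

\section{Uniqueness}\label{sec3}

Let $(v,\zeta)$ be the solution constructed above. Let $(\tilde v,\tilde\zeta)$ be a strong solution that agrees with it at some time, which we translate to $t=0$. It suffices to show that the two agree on a short interval $[0,T]$, $T\le1$. Since $\tilde\zeta\in C_tB^2$, both can be flattened there with the same $\mu$.

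Write $\delta v=\tilde v-v$, and similarly for the other quantities. In this section constants depend on the two solutions, and $o(1)$ refers to $T\to0$. Put
$$\sigma=1+\|v\|_2^{1/2}+\|\tilde v\|_2^{1/2},\qquad\cV=\sigma^2+V+\|\dot v\|_{L^3},$$
where $V$ is formed from $v$. Then $\sigma\in L^4_t$, and $t^{1/4}\cV\in L^2_t$ by \eqref{A2}. For either solution, $C\sigma$ bounds $\sup_z|v|_{B^1}$, $\|\n v\|_{L^3}$, $\|\n v\|_{2,4}$ and $\|U\|_{\infty,4}$. Define
$$D=\sup_{0<t\le T}t^{-1/4}|\delta\zeta|_{1/2},\qquad\Theta=\|\delta v\|_1+\cV|\delta\zeta|_{1/2},\qquad\Theta_0=\|\delta v\|_0+\sigma|\delta\zeta|_{1/2}\le\Theta .$$
By \eqref{WU}, $|\delta\zeta|_1\le Ct^{1/2}$, so $D$ is finite. We show that $D\le o(1)D$.

\medskip
\emph{Step 1: the velocity.} We have $\|\delta\theta\|_1+\|\delta P\|_0\le C|\delta\zeta|_{1/2}$. Write
$$\delta y=y_1+\p_3(\delta\theta\,v),\qquad y_1=\tilde J\delta v-\delta\theta\,\p_3v,\qquad\delta W=\int_{-b}^zy_1+\delta\theta\,v .$$
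The product rules give
\begin{equation}\label{dy}
\int_{-b}^0\big(|y_1|_1+|\delta\theta\,\p_3v|_1\big)dz\le C\Theta,\qquad\|\delta y\|_0+\|\delta\theta\,v\|_1+|\delta\zeta\,u|_{1/2}\le C\Theta_0 .
\end{equation}
The component $U_3$ depends linearly on $W$. Let $U'$ be the vertical field generated by $\int^z_{-b}y_1$. Then $\delta U=U'+U''$ with $\|U'\|_{\infty,2}\le C\Theta$ and $\|U''\|_0\le C\Theta_0$.

Subtract the weak forms of \eqref{S} and test with $\delta v$:
\begin{align*}
\frac12\frac d{dt}\int\tilde J|\delta v|^2&+\int\tilde P\n\delta v:\n\delta v\\
&=-\int\delta P\n v:\n\delta v-\int\big[\delta J(\dot v+g\nn\zeta+fv^\perp)+g\tilde J\nn\delta\zeta+\delta U\cdot\n v\big]\cdot\delta v\\
&\le C\big(\cV|\delta\zeta|_{1/2}+\sigma\Theta_0\big)\|\delta v\|_1+C\sigma\Theta\|\delta v\|_0^{1/2}\|\delta v\|_1^{1/2}.
\end{align*}
The term with $\nn\delta\zeta$ was integrated by parts. Young's inequality gives
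$$\frac d{dt}\int\tilde J|\delta v|^2+c\,\Theta^2\le C\sigma^4\|\delta v\|_0^2+C\cV^2|\delta\zeta|_{1/2}^2 .$$
By Gronwall's inequality,
\begin{equation}\label{Th}
\sup_{[0,T]}\|\delta v\|_0+\|\Theta\|_{L^2(0,T)}+\|\Theta_0\|_{L^4(0,T)}\le o(1)D .
\end{equation}

\medskip
\emph{Step 2: the surface.} The bound \eqref{Th} does not control $\delta\tau$, so we first remove the bottom stress from \eqref{m}. Let
$$m_b=\int_{-b}^0e^{-(z+b)\Lambda}y\,dz,\qquad\tau'=\int_{-b}^0e^{-(z+b)\Lambda}\big(\p_l\cT_l+\Lambda\cT_3-\cF\big)dz .$$
By \eqref{cons}, $\p_tm_b=\tau'-\tau$. Set
$$\bar m=m-m_b,\qquad\bar q=-\Dh\zeta-\nn\cdot\bar m,\qquad\bar H=H-\tau+\tau'+gb\nn\zeta .$$
Then \eqref{m} gives
\begin{equation}\label{bar}
\p_t\bar m-\Dh\bar m=\Dh m_b-\p_l(u\,\p_l\zeta)-\bar H,\qquad\p_t\bar q=\nn\cdot\big[\p_l(u\,\p_l\zeta)+\bar H\big].
\end{equation}

The map $\phi\mapsto\int e^{-(z+b)\Lambda}\phi\,dz$ is bounded from $L^2_zH^s$ to $H^{s+1/2}$. By Step 1, $\|\delta\cT\|_0+\|\delta\cF\|_{L^2_zH^{-1}}\le C\sigma\Theta$. Furthermore,
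$$\delta\int_{-b}^0y\otimes v\,dz=\int_{-b}^0\big(y_1\otimes v-\delta\theta\,v\otimes\p_3v+\tilde y\otimes\delta v\big)dz+\delta\zeta\,u\otimes u$$
is at most $C\sigma\Theta$ in $H^{1/2}$, by \eqref{dy}. Hence
$$|\delta m_b|_{1/2}\le C\Theta_0,\qquad|\delta m|_{1/2}+|\delta u\,\p_l\tilde\zeta|_{1/2}\le C\Theta,\qquad|\delta\bar H|_{-1/2}\le C\sigma\Theta .$$
Also $|u\,\p_l\delta\zeta|_{-1/2}\le C\Theta_0$. The first equation in \eqref{bar} and \eqref{Th} therefore give
$$|\delta\bar m(t)|_{-1/2}\le C\int_0^t\big(\sigma\Theta+(t-s)^{-1/2}\Theta_0\big)ds\le o(1)\,t^{1/4}D .$$
The second equation gives
$$\p_t\delta\bar q+\nn\cdot(u\,\delta\bar q)=\nn\cdot\big[-u\,\nn\cdot\delta\bar m+\p_l\delta\zeta\,\p_lu+\p_l(\delta u\,\p_l\tilde\zeta)+\delta\bar H\big].$$
The bracket is at most $C\sigma\Theta$ in $H^{-1/2}$, and $u\in L^1_tB^2$. By Lemma \ref{tools}(3),
$$|\delta\bar q(t)|_{-3/2}\le C\int_0^t\sigma\Theta\,ds\le o(1)\,t^{1/4}D .$$
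Finally $|\delta\zeta(t)|_{-1/2}\le\int_0^t|\delta m|_{1/2}\le o(1)t^{1/4}D$. Since
$$|\delta\zeta|_{1/2}\le C\big(|\delta\bar q|_{-3/2}+|\delta\bar m|_{-1/2}+|\delta\zeta|_{-1/2}\big),$$
we conclude that $D\le o(1)D$. So $D=0$ for small $T$, and $\delta v=0$ by \eqref{Th}.\qed

\section{Proof of Theorem \ref{th2}}\label{sec4}

In Steps 1--3 we work with the approximate solutions for large $n$. The resulting bounds are uniform in $n$ and pass to the limit by lower semicontinuity. The constants $K,c>0$ depend on $M$, and $\ve$ is decreased finitely many times, in terms of $M$ only.

\medskip
\emph{Step 1: high frequencies.} For $R\ge1$ put $\ell_R=\|\Pi_Ry\|_0+|\Pi_R\nn\zeta|_0$. Then $\ell\le2\ell_R+K\N/R$. Given $\delta>0$, Young's inequality shows that
$$\cR\le\delta N+K_\delta\sup\ell_R$$
when $R$ is large and $\ve$ is small. We fix $\delta$ small and then fix $R$. For $k\in\mathbb N$ and $k\le t\le k+1$, \eqref{A1} and \eqref{A3} give
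$$\sup_{[k,t]}\N\le K\N(k)+K\sup_{[k,t]}\ell_R,\qquad\N(k+1)\le e^{-gb/2}\N(k)+K\sup_{[k,k+1]}\ell_R .$$
Iterating, we obtain
\begin{equation}\label{high}
\N(t)\le Ke^{-ct}+K\sup_{s\le t}e^{-c(t-s)}\ell_R(s).
\end{equation}
Since $\ell_R\le K\ve$, it follows that
\begin{equation}\label{Q}
Q:=(|\zeta|_0+\N)\N\le Ke^{-ct}+K\ve\N .
\end{equation}

\medskip
\emph{Step 2: bounded frequencies.} Put $G=\n y-\cT$ and $F=-g\,\p_3\theta\,\nn\zeta$. By \eqref{cons}, for all $\phi\in H^1(\Omega)$ vanishing on $\Sigma_b$,
\begin{equation}\label{lin}
\int_\Omega(\p_ty+g\nn\zeta+fy^\perp)\cdot\phi+\n y:\n\phi=\int_\Omega G:\n\phi+F\cdot\phi .
\end{equation}
Here $G=\n J\otimes v+(JI-P)\n v+U\otimes v$. By \eqref{WU} and Lemma \ref{flat},
$$\|G\|_{2,1}+\|F\|_{2,1}\le KQ .$$
So the horizontal Fourier transforms of $G$ and $F$ are at most $KQ$ in $L^2(-b,0)$, uniformly in $\xi$.

Let $m_\psi=\int_{-b}^0\psi y\,dz$ and $\rho=\zeta-\nn\cdot m_\psi$. In \eqref{lin}, take $\phi$ equal to $\psi(z)^T$ times a function of $x'$. By \eqref{ekman},
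$$\p_tm_\psi-\Dh m_\psi+m+g\Big(\int_{-b}^0\psi\Big)\nn\zeta=\mathcal G:=\int_{-b}^0\big(\psi'G_3+\psi F-\psi\,\p_lG_l\big)dz .$$
Taking the divergence, we find at frequencies $|\xi|\le n$ that
\begin{equation}\label{rho}
\p_t\rho-\kappa\Dh\rho=(\kappa-1)\Dh\nn\cdot m_\psi-\nn\cdot\mathcal G .
\end{equation}

Let $|\xi|\le R$ and $a=\|\hat y(t,\xi,\cdot)\|_{L^2(-b,0)}$. Test the Fourier transform of \eqref{lin} with $\hat y$, and use Poincar\'e's inequality in $z$ and $\p_t\hat\zeta=-i\xi\cdot\hat m$. Together with \eqref{rho}, this gives
\begin{align}
\p_ta^2+ca^2&\le K|\xi|^2|\hat\zeta|^2+KQ^2,\label{m1}\\
\p_t(a^2+g|\hat\zeta|^2)+ca^2&\le KQ^2,\label{m2}\\
\big|\p_t\hat\rho+\kappa|\xi|^2\hat\rho\big|&\le K|\xi|^3a+K|\xi|Q .\label{m3}
\end{align}
From \eqref{m3}, $\p_t|\hat\rho|^2+\kappa|\xi|^2|\hat\rho|^2\le Ka^2+KQ^2$. Add a small multiple of this to \eqref{m2}. Since $|\hat\zeta-\hat\rho|\le Ka$, we obtain a function $\mathcal L$, comparable to $a^2+|\hat\zeta|^2$, with
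\begin{equation}\label{m4}
\p_t\mathcal L+c|\xi|^2\mathcal L\le KQ^2 .
\end{equation}

\medskip
\emph{Step 3: closing the estimates.} Let $0<r\le1$. For a function $h\ge0$ on a finite interval $[0,T]$, extended by zero, let $[h]$ be one of
$$\sup_te^{\alpha t}h(t),\qquad\sup_t(1+t)^{\frac{1+\gamma}2}h(t)\quad(0\le\gamma\le2),\qquad\Big(\sum_k\sup_{[k,k+1]}h^2\Big)^{1/2}.$$
We use the first norm on $\T^2$, with $\alpha$ small compared with the exponential rates that occur. We use the other two on $\R^2$. The map $h\mapsto\sup_{s\le t}e^{-c(t-s)}h(s)$ is bounded in all three norms. Convolution with $(1+t)^{-3/2}$ is bounded in the last two, uniformly in $\gamma$.

Combine \eqref{high}, \eqref{m1} on $|\xi|\le r$, and \eqref{m4} on $r<|\xi|\le R$. This gives
\begin{equation}\label{close}
[\N]\le K_r(1+[Q])+K\big[\,|\Pi_r\nn\zeta|_0\big],
\end{equation}
where the last constant does not depend on $r$.

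On $\T^2$, fix $r$ below the first nonzero frequency. Then the last term vanishes. By \eqref{Q}, $[\N]\le K$ for small $\ve$. Since the mean of $\zeta$ is conserved, this proves part (1).

On $\R^2$, let $h_0(t)=|\Pi_1\nn e^{\kappa t\Dh}\rho(0)|_0$, which does not depend on $n$. We have
\begin{equation}\label{ker}
\sup_{|\xi|\le r}|\xi|^4e^{-\kappa t|\xi|^2}\le Cr(1+t)^{-3/2},\qquad\big\||\xi|^ke^{-\kappa t|\xi|^2}\big\|_{L^2(|\xi|\le1)}\le C(1+t)^{-\frac{k+1}2}\quad(k=1,2).
\end{equation}
Duhamel's formula for \eqref{m3} and the bound $|\Pi_r\nn(\zeta-\rho)|_0\le Kr^2\N$ give
$$\big[\,|\Pi_r\nn\zeta|_0\big]\le[h_0]+Kr[\N]+K[Q].$$
Insert this into \eqref{close} and use \eqref{Q}. Choosing first $r$ and then $\ve$ small, we obtain
\begin{equation}\label{final}
[\N]\le K(1+[h_0]).
\end{equation}

The function $h_0$ is nonincreasing, and $h_0(0)^2+\int_0^\infty h_0^2\le K$. So the third norm gives $\sum_k\sup_{[k,k+1]}\N^2\le K$. On $\T^2$ the same bound follows from the exponential decay. With \eqref{A2} this proves \eqref{int}, and completes the proof of Theorem \ref{th1}.

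\medskip
\emph{Step 4: the equivalences.} Changing variables in the definition of $\zeta^\sharp$, we get
\begin{equation}\label{sharp}
\rho(0)-\zeta^\sharp=\nn\cdot\int_{-b}^0\big(\psi(z+\theta)-\psi(z)\big)y\,dz\Big|_{t=0}.
\end{equation}
The integral is at most $K|\zeta_0|_0\|v(0)\|_0$ in $L^1(\R^2)$. So the heat flow of $\rho(0)-\zeta^\sharp$ is $O(t^{-1})$ in $L^2$.

Suppose that (a) holds, as it always does for $\gamma=0$. Then $h_0=O(t^{-(1+\gamma)/2})$, and \eqref{final} gives (c). Moreover $|\zeta-\Pi_1\rho|_0\le K\N$. By \eqref{m3}, \eqref{ker} and $Q\le K\N$,
$$\big|\Pi_1\big(\rho(t)-e^{\kappa t\Dh}\rho(0)\big)\big|_0\le K\int_0^t(1+t-s)^{-1}\N(s)\,ds=O\big(t^{-(1+\gamma)/2}\log t+t^{-1}\big).$$
The heat flow of $(I-\Pi_1)\zeta^\sharp$ decays exponentially. This proves \eqref{profile}, and hence (b).

The case $\gamma=0$ shows that $E(t)\to0$ for all data. Thus $E^2(t)=2\int_t^\infty\|\n v\|^2_{L^2(\Omega_s)}ds$, and (c) implies (b) for $\gamma>0$.

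Finally assume (b). If (a) holds with an exponent $\gamma'<\gamma$, then \eqref{profile} for $\gamma'$ shows that it holds with $\min(\gamma,\gamma'+\frac12)$. Starting from $\gamma'=0$, we reach (a) in at most four steps.

\medskip
\emph{Step 5: failure for $\gamma>2$.} Choose a nonzero $a_1\in C_c^\infty(-b,0)$ orthogonal to $1,\psi_1,\psi_2$, and let $A_1=\int_{-b}^za_1$. The function $\psi_1'A_1$ is nonzero and compactly supported, so it is not in the span of these three analytic functions. Hence there is $a_2\in C_c^\infty(-b,0)$, orthogonal to them, with $\int\psi_1'A_1a_2\ne0$. For a small nonzero $\phi\in C_c^\infty(\R^2)$ take
$$\zeta_0=0,\qquad v_0=a_1\nn\phi+a_2(\nn\p_1\phi)^\perp .$$
Then $\zeta_1=\zeta^\sharp=0$ and $w_0=-A_1\Dh\phi$. Since $\int\Dh\phi\,\nn\phi=0$,
$$\mathbf c:=\int_\Omega\psi'w_0v_0=-\Big(\int_{-b}^0\psi'A_1a_2\Big)\int_{\R^2}\Dh\phi\,(\nn\p_1\phi)^\perp\ne0 .$$

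For small $t_0>0$ the solution at time $t_0$ still satisfies \eqref{data}. Let $\zeta^\sharp_{t_0}$ be the function $\zeta^\sharp$ formed from it. Integrate \eqref{rho} over $[0,t_0]$, and use \eqref{sharp} at time $t_0$, where $|\zeta(t_0)|_0=o(t_0)$. The integral $\int_\Omega(\psi'G_3+\psi F)$ is continuous in $t$ and equals $\mathbf c$ at $t=0$. We find that $\zeta^\sharp_{t_0}$ equals $-\nn\cdot h$ plus second derivatives of functions in $L^1+L^2$, where
$$h\in L^1,\qquad\int h=t_0\mathbf c+o(t_0)\ne0 .$$
Hence $t|e^{\kappa t\Dh}\zeta^\sharp_{t_0}|_0$ has a positive limit as $t\to\infty$. So for $\gamma>2$, (a) holds for the data at time $0$ and fails for the data at time $t_0$. Statement (b) is the same for both, so it is not equivalent to (a).\qed

\section{Proof of Theorem \ref{th3}}\label{sec5}

In this section we use the original coordinates.

\begin{definition}
A finite energy weak solution with Lipschitz surface on $[0,T]$ is a pair $(v,\zeta)$ with the following properties.
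\begin{itemize}
\item $\zeta\in C([0,T];L^2)\cap L^\infty(0,T;W^{1,\infty})$, $\zeta>-b$ and $\zeta(0)=\zeta_0$.
\item $v\in L^\infty_tL^2(\Omega_t)\cap L^2_tH^1(\Omega_t)$, $v=0$ on $\Sigma_b$, and \eqref{kin} holds.
\item For almost every $t$, $\ E^2(t)+2\int_0^t\|\n v\|_{L^2(\Omega_s)}^2ds\le\|v_0\|^2_{L^2(\Omega_0)}+g|\zeta_0|_0^2$.
\item For almost every $t$ and all $\phi\in C_c^\infty(\Gamma\times(-b,\infty))^2$,
\begin{equation}\label{weak}
\int_{\Omega_t}v\cdot\phi-\int_{\Omega_0}v_0\cdot\phi=\int_0^t\!\!\int_{\Omega_s}\Big[(v\cdot\nn\phi+w\p_3\phi)\cdot v-\n v:\n\phi-(g\nn\zeta+fv^\perp)\cdot\phi\Big].
\end{equation}
\end{itemize}
\end{definition}

Define a real function $\varphi_*$ on $\Gamma$ by
$$\hat\varphi_*(\xi)=-\frac{i\xi_1}{|\xi|^4}\,\frac{\log\log|\xi|}{\log|\xi|}\quad\text{for }|\xi|\ge10,\qquad\hat\varphi_*(\xi)=0\quad\text{otherwise}.$$
Then $2^{2j}|\Delta_j\varphi_*|_0=O(j^{-1}\log j)$, so $\varphi_*\in B^2_{2,r}$ for every $r>1$. Fix $\chi\in C_c^\infty(-b,0)$ with $\int\chi=1$, and set $v_*=\chi(x_3)\nn\varphi_*$.

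Let $\varphi=c\varphi_*$ with $c\ne0$, and suppose that a weak solution with data $(\chi\nn\varphi,0)$ exists. Since $|\zeta(t)|_0\to0$ as $t\to0$ and $\zeta$ is uniformly Lipschitz, $|\zeta(t)|_{L^\infty}\to0$. After decreasing $T$, the surface stays above $x_3=-b/2$ and above the support of $\chi$. The Sobolev and trace inequalities in $\Omega_t$ then hold uniformly in $t$. Write $h(t)=\|v\|_{H^1(\Omega_t)}$. Constants may depend on the solution.

\medskip
\emph{Step 1: the dissipation near $t=0$.} By density we may take $\phi=v_0$ in \eqref{weak}. The convection terms are bounded by
$$\|v\|_{L^4}^2\|\nn v_0\|_{L^2}+\|w\|_{L^2}\|\p_3v_0\|_{L^6}\|v\|_{L^3}\le Ch^{3/2}.$$
The pressure term is bounded by $g|\zeta|_0|\varphi|_2$, and the remaining terms by $Ch$. The energy inequality gives
$$\int_0^t\|\n v\|_{L^2}^2\le\tfrac12\|v_0\|_{L^2}^2-\tfrac12\|v(t)\|_{L^2}^2\le\|v_0\|_{L^2}^2-\int_{\Omega_t}v\cdot v_0\le C\int_0^t(1+h^{3/2}).$$
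By the inequalities of Poincar\'e and Young,
\begin{equation}\label{diss}
\int_0^th^2\,ds\le Ct .
\end{equation}

\medskip
\emph{Step 2: the horizontal flux.} For a large integer $k$ put
$$\lambda=2^{-12k},\qquad\nu=2^{13k},\qquad S=S_{13k},\qquad\omega(x_3)=\min\{1,(x_3+b)/\lambda\}.$$
Let $m=\int_{-b}^\zeta v\,dx_3$ and $m_\omega=\int_{-b}^\zeta\omega v\,dx_3$, and let $u$ be the trace of $v$ on the surface. Test \eqref{weak} with $\omega(x_3)$ times a function of $x'$. Since $\int\omega\,\p_lv\,dx_3=\p_lm_\omega-u\,\p_l\zeta$, we obtain
$$(\p_t-\Dh)m_\omega=\p_lF_l+F_0,\qquad m_\omega(0)=\nn\varphi,$$
where
$$F_l=-u\,\p_l\zeta-\int_{-b}^\zeta\omega v^lv\,dx_3,\qquad F_0=\int_{-b}^\zeta\big[\omega'(wv-\p_3v)-\omega(g\nn\zeta+fv^\perp)\big]dx_3 .$$
The trace and Sobolev inequalities give $|F_l|_{L^3}\le C(1+h^2)$. In the layer $x_3+b<\lambda$ we have $|v|+|w|\le C\lambda^{1/2}\|\n v(x',\cdot)\|_{L^2}$. Hence
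$$\Big|\int\omega'wv\,dx_3\Big|_{L^1}\le C\lambda h^2,\qquad\Big|\int\omega'\p_3v\,dx_3\Big|_0\le\lambda^{-1/2}h,\qquad|m-m_\omega|_0\le C\lambda^{3/2}h .$$
The rest of $F_0$ is bounded in $L^\infty+L^2$. By Bernstein's inequalities,
$$|S(\p_lF_l+F_0)|_{L^\infty}\le C\big(\nu^{5/3}+\nu^2\lambda+\nu\lambda^{-1/2}\big)(1+h^2)\le C\nu^{5/3}(1+h^2).$$
Duhamel's formula and \eqref{diss} give, for almost every $t\le\lambda^2$,
\begin{equation}\label{flux}
\big|S\big(m(t)-e^{t\Dh}\nn\varphi\big)\big|_{L^\infty}\le C\nu^{5/3}\lambda^2+C\nu\lambda^{3/2}h(t).
\end{equation}

\medskip
\emph{Step 3: the slope.} By \eqref{kin}, $\nn\zeta(\lambda^2)=-\int_0^{\lambda^2}\nn\nn\cdot m\,dt$. So \eqref{flux} and \eqref{diss} imply
$$\big|S\nn\zeta(\lambda^2)-S(1-e^{\lambda^2\Dh})\nn\varphi\big|_{L^\infty}\le C\big(\nu^{11/3}\lambda^4+\nu^3\lambda^{7/2}\big)\le C2^{-k/3}.$$
The Fourier transform of $\p_1\varphi_*$ and the symbols of $S$ and $1-e^{\lambda^2\Dh}$ are nonnegative. Evaluating at $x'=0$, with a sum in place of the integral when $\Gamma=\T^2$, we get
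$$\big|S(1-e^{\lambda^2\Dh})\p_1\varphi(0)\big|\ge C^{-1}\int_{2^{12k}\le|\xi|\le2^{13k}}\frac{\xi_1^2}{|\xi|^4}\,\frac{\log\log|\xi|}{\log|\xi|}\,d\xi\ge C^{-1}\log k .$$
The operators $S$ are uniformly bounded on $L^\infty$. Hence $|\nn\zeta(2^{-24k})|_{L^\infty}\to\infty$ as $k\to\infty$. But the Lipschitz bound holds at every time, because $\zeta\in C_tL^2$. This contradiction proves the theorem.\qed

\section{Appendix}

\subsection{The local existence}

\begin{proposition}\label{loc}
Let $\Pi=\Pi_n$, $\zeta(0)=\Pi\zeta(0)\in L^2$ and $J(0)\ge1/2$. Let $v(0)\in H^1(\Omega)$ vanish on $\Sigma_b$. Then \eqref{S} has a solution with
$$v\in C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2),\qquad\zeta=\Pi\zeta\in C^1([0,T];L^2).$$
The time $T$ depends only on $n$, $\mu$ and an upper bound for $\|v(0)\|_1+|\zeta(0)|_0$. Every solution in this class with $\inf J>0$ has $\dot v\in C((0,T];L^2)\cap L^2_{loc}((0,T];H^1)$, and satisfies the weak form of \eqref{S} differentiated in time.
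\end{proposition}

\begin{proof}
Let $\bar y$ lie in a ball of $L^\infty(0,T;H^1)$. Define $W,m,\zeta,\theta,J,P,U$ by the formulas of Section \ref{sec2} with $\bar y$ in place of $y$. Because of the frequency cutoff, $J$ and $P$ are smooth in space and Lipschitz in time, and $U$ is bounded. For small $T$ we have $J\ge1/4$.

The equation for $v$ in \eqref{S} is now a linear parabolic problem with a symmetric principal part. Galerkin's method with the test function $\p_tv$, and elliptic regularity, give a unique solution in the stated class. For small $T$ it satisfies $\sup_t\|Jv\|_1\le C\|v(0)\|_1+1$, with $C$ independent of the radius of the ball. So $\bar y\mapsto Jv$ preserves a suitable ball.

For two inputs at distance $d$ in $L^\infty_tL^2$, we have
$$\|(\delta J,\delta P)\|_{L^\infty}+|\nn\delta\zeta|_0\le CTd,\qquad\|\delta U\|_0\le Cd .$$
Also $\int_0^T\|\n v\|_{L^3}^2\le CT^{1/2}$. The $L^2$ estimate for the difference gives $\sup_t\|\delta(Jv)\|_0\le CT^{1/4}d$. The ball is complete in this metric, so there is a fixed point.

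For a solution, $\dot y\in L^2_tL^2$, so $\dot U\in L^2_tL^2_zL^\infty_{x'}$. Therefore $\dot U\cdot\n v\in L^2_tL^1_zL^2_{x'}\subset L^2_t(H^1)'$. The coefficients $\dot J$ and $\dot P$ are bounded. The last assertion now follows from the $L^2$ estimate for difference quotients in time, multiplied by a cutoff vanishing at $t=0$.
\end{proof}

\subsection{Analytic tools}

The following facts are standard. For products and interpolation see \cite[Chapter 2]{BCD}. For (3) see \cite[Lemma 2.100, Theorems 3.14 and 3.19]{BCD}; its last assertion is the dual of the $H^{3/2}$ estimate for the transport equation.

\begin{lemma}\label{tools}
{\rm(1)} On $\Gamma$,
\begin{gather*}
|\phi\chi|_{B^s}\le C|\phi|_{B^1}|\chi|_{B^s}\quad(s=0,1),\qquad|\phi\chi|_s\le C|\phi|_{B^1}|\chi|_s\quad(|s|<1),\\
|\phi\chi|_1\le C|\phi|_{3/2}|\chi|_1,\qquad|\phi\chi|_{3/4}\le C|\phi|_{7/8}|\chi|_{7/8},\\
|\phi\chi|_{B^2}\le C\big(|\phi|_{B^1}|\chi|_{B^2}+|\phi|_{B^2}|\chi|_{B^1}\big).
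\end{gather*}
{\rm(2)} If $s=(1-a)s_0+as_1$ with $0<a<1$ and $s_0\ne s_1$, then $|\phi|_{B^s}\le C|\phi|_{s_0}^{1-a}|\phi|_{s_1}^a$. The same holds for $\cB^s$ with $L^2_zH^{s_i}$, and for $B^s_{2,1}(\Omega)$ with $H^{s_i}(\Omega)$. Moreover $\sup_z|\phi|_{k-1/2}\le C\|\phi\|_k$ for $k=1,2$, and
$$\|\phi\|_{2,4}+\|\phi\|_{L^3}\le C\|\phi\|_0^{1/2}\|\phi\|_1^{1/2}.$$
{\rm(3)} One has $\sum_j|[\Delta_j,u\cdot\nn]\phi|_0\le C|u|_{B^2}|\phi|_{B^0}$. If $u\in L^1_tB^2$ and $\phi\in C_tL^2$ solves $\p_t\phi+\nn\cdot(u\phi)=F$ with $\phi(0)=0$, then
$$|\phi(t)|_{-3/2}\le C\exp\Big(C\int_0^t|u|_{B^2}\Big)\int_0^t|F|_{-3/2}.$$
\end{lemma}

\begin{lemma}\label{flat}
The linear map $\zeta\mapsto\theta$ in \eqref{theta} satisfies
$$\|\theta\|_s\le C_\mu|\zeta|_{s-1/2}\quad(0\le s\le3),\qquad\sup_z|\n^k\theta|_s\le C|\zeta|_{s+k},\qquad\int_{-b}^0|\p_3\theta|_{B^2}dz\le C|\zeta|_{B^2}.$$
The second bound also holds in the spaces $B^s$. Furthermore,
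\begin{equation}\label{J}
\|J-1\|_{L^\infty}\le b^{-1}|\zeta|_{L^\infty}+C\mu|\zeta|_{B^2}.
\end{equation}
Suppose that $|\zeta|_{B^2}\le Z$, $\mu=\mu(Z)$ and $J\ge1/2$. Let $a$ be a smooth function of $\n\theta$, defined for $J>0$, that vanishes at $\n\theta=0$. Then
\begin{equation}\label{coef}
\|a\|_{B^{3/2}_{2,1}(\Omega)}+\|a\|_{L^\infty}+\|\n a\|_{L^3}+\sum_j\big(2^{3j/2}\|\Delta_ja\|_0+2^j\|\Delta_ja\|_{\infty,2}\big)\le C_Z .
\end{equation}
Multiplication by $a$ is bounded on $H^1(\Omega)$, and composition with $\Psi^{\pm1}$ is bounded on $H^k$ for $k=0,1,2$. Finally, for $\phi$ defined on $\Psi(\Omega)$,
$$\Big|\int_{-b}^\zeta\phi\,dx_3\Big|_{B^1}\le C_Z\|\phi\|_{B^1_{2,1}(\Psi(\Omega))}.$$
\end{lemma}

\begin{proof}
The first three bounds follow from Plancherel's theorem and integration of the exponential in $z$. For \eqref{J}, write
$$J-1=b^{-1}\zeta+b^{-1}(e^{\mu z\Lambda}-1)\zeta+\mu(1+z/b)\Lambda e^{\mu z\Lambda}\zeta$$
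and use $B^1\subset L^\infty$.

Real interpolation of the first bound gives $\|\n\theta\|_{B^{3/2}_{2,1}(\Omega)}\le C_Z$. This space is an algebra, is stable under smooth functions vanishing at zero, and embeds in $L^\infty\cap W^{1,3}$. For $k=1,2$ we have
$$2^{kj}\|\Delta_ja\|_0+2^{(k-1/2)j}\|\Delta_ja\|_{\infty,2}\le C\|a\|_k,$$
and real interpolation with parameters $(\frac12,1)$ bounds the sum in \eqref{coef}.

The assertions on multiplication and composition follow from $\n^2\theta\in L^3$ and $H^1\subset L^6$. By interpolation, composition is also bounded on $B^1_{2,1}$. The last estimate follows from $\int_{-b}^\zeta\phi\,dx_3=\int_{-b}^0J\,\phi\circ\Psi\,dz$, the embedding $B^1_{2,1}(\Omega)\subset\cB^1$, and the product rule in $B^1$.
\end{proof}

\end{document}
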